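\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainprop*}{Main Proposition}
\newtheorem*{thmA*}{Theorem A}
\newtheorem*{thmB*}{Theorem B}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}


\begin{document}

\title[A priori bounds for Lorenz maps]{A short proof of a priori bounds for Lorenz maps of monotone combinatorial types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaidashev established real {\it a priori} bounds, periodic points of renormalization and uniquely ergodic Cantor attractors for Lorenz maps with a critical point of large order $\rho$ and certain monotone combinatorics.

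We derive all three results from one estimate on the derivatives of the inverse branches. The periodic points come from a direct application of the Schauder--Tychonoff theorem. The constants are explicit: $\rho\ge 96$, and the return times may be any integers between $\rho+2$ and $2\rho-2$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The geometric models \cite{GW,Wil} of the Lorenz attractor \cite{Lor} reduce a three-dimensional flow to a map of an interval: one takes the return map to a cross-section and collapses the leaves of a contracting foliation. The result, a {\it Lorenz map}, has two increasing branches separated by a jump, at which it has a singularity of the form $|x-c|^\rho$.

For $\rho>1$ such a map can be infinitely renormalizable. Its renormalizations need not stay in a compact set, because the critical point can drift to the ends of the interval \cite{MW2}. Whether {\it a priori} bounds hold thus depends on the combinatorics.

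\begin{quote}
{\it We give a short proof of the theorem of Gaidashev \cite{Ga} that {\rm a priori} bounds hold for large $\rho$ and monotone types with return times roughly between $\rho$ and $2\rho$, and of his theorems on periodic points and Cantor attractors for these types.}
\end{quote}

\subsection{Background and definitions}

The setting is that of \cite{Ga,MW1}. Fix $\rho>1$, and always write $\mu=1-c$.

\begin{definition}
A {\it Lorenz map} $f$ is a quintuple $(u,v,c,\phi,\psi)$, where $u,v\in[0,1]$, $c\in(0,1)$, and the {\it factors} $\phi,\psi$ are increasing homeomorphisms of $[0,1]$. It acts on $[0,1]\setminus\{c\}$ by the branches
$$
f_0(x)=\phi\Big(u-u\Big(\frac{c-x}{c}\Big)^{\rho}\Big),\ \ x\le c,\qquad
f_1(x)=\psi\Big(1-v+v\Big(\frac{x-c}{\mu}\Big)^{\rho}\Big),\ \ x\ge c .
$$
Its {\it critical values} are $a=f_0(c)$ and $b=f_1(c)$. It is {\it nontrivial} if $b<c<a$.
\end{definition}

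We write $\cL^0$ for the space of Lorenz maps, with the uniform topology on the factors, and $\cL^r$ for the maps whose factors are $C^r$ diffeomorphisms. The maps in $\cL^3$ with negative Schwarzian derivative $S_f=f'''/f'-\frac32(f''/f')^2$ form the class $\cL^S$. The {\it distortion} of an increasing diffeomorphism $h$ is $\sup h'/\inf h'$.

\begin{definition}
Let $0<p<c<q<1$, $L=[p,c)$ and $R=(c,q]$. We call $C=[p,q]$ a {\it return interval} if the first return map to $C$ equals $f^{n+1}$ on $L$ and $f^{m+1}$ on $R$, with $n,m\ge1$, and is affinely conjugate to a nontrivial Lorenz map. If such an interval exists, $f$ is {\it renormalizable}, and $\cR[f]$ is the first return map to the maximal return interval, rescaled to $[0,1]$.
\end{definition}

The type of $C$ is {\it monotone} if $f(L),\dots,f^n(L)$ lie to the right of $C$ and $f(R),\dots,f^m(R)$ lie to the left. It is recorded by the words $\omega=(01\dots1,\,10\dots0)$, of lengths $n+1$ and $m+1$. Let $\cM_{N,M}$ be the set of monotone types with both lengths in $[N,M]$, and $\cL_{\cM_{N,M}}$ the set of maps renormalizable with such a type. For a sequence $\bar\omega=(\omega_0,\omega_1,\dots)$, we write $f\in\cL_{\bar\omega}$ if each $\cR^j[f]$ is renormalizable of type $\omega_j$. A superscript $S$ denotes intersection with $\cL^S$.

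\subsection{Statement of results}

Throughout the paper
$$
\rho\ge96,\qquad D=\rho/24,\qquad \eps=\rho^{-4\rho},\qquad N=\lceil\rho\rceil+2,\qquad M=\lfloor2\rho\rfloor-2 .
$$
Let $\cK$ be the set of nontrivial $f\in\cL^3$ such that $c\in[\eps,1-\eps]$ and both factors have distortion at most $D$ and non-positive Schwarzian derivative. Since $x^\rho$ has negative Schwarzian derivative, $\cK\subset\cL^S$.

\begin{mainprop*}[{\it A priori} bounds]
The set $\cK$ is relatively compact in $\cL^0$, and $\cR[\cL^S_{\cM_{N,M}}\cap\cK]\subset\cK$.
\end{mainprop*}

\begin{thmA*}[Periodic points]
For every $\bar\omega=(\omega_0,\dots,\omega_{k-1})\in\cM_{N,M}^k$ there is a map $f\in\cL^S_{\bar\omega}\cap\cK$ with $\cR^k[f]=f$.
\end{thmA*}

\begin{thmB*}[Cantor attractors]
Let $\bar\omega\in\cM_{N,M}^{\mathbb N}$ and $f\in\cL^S_{\bar\omega}\cap\cK$, and let $\Lambda$ be the closure of the orbits of $a$ and $b$. Then
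\begin{itemize}
\item[1)] $\Lambda$ is a Cantor set with $0<\dim_H\Lambda\le1/2$;
\item[2)] $\Lambda$ carries exactly one invariant probability measure;
\item[3)] the orbit of Lebesgue almost every point of $[0,1]$ has limit set $\Lambda$.
\end{itemize}
\end{thmB*}

The three statements with these names in \cite{Ga} assert that suitable $\cK$, $N$, $M$ exist once $\rho$ exceeds an unspecified threshold, so they follow from the above. The construction there uses lengths between $(1+\beta+k)\rho$ and $2\beta\rho/(\beta+3k)$, distortion below $\rho^k$, and $c\in[\rho^{-\beta},1-\rho^{-\beta}]$, for positive parameters $\beta<1$ and $k\le1/2$. For fixed $\beta,k$ and large $\rho$, those lengths lie in our range and those bounds imply ours. We do not claim invariance of these smaller sets, and we do not treat lengths above $2\rho-2$. The sign condition on the factors is what the Koebe Principle requires when it is applied to $f_1^n\circ\phi$, in \cite{Ga} as well as here.

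Renormalization of Lorenz maps goes back to \cite{CCT}, and its combinatorial theory is developed in \cite{MM}. A fixed point of type $(01,100)$ was found in \cite{Win1} and \cite{GaiWin}. Martens and Winckler obtained {\it a priori} bounds and periodic points when one return time is much longer than the other \cite{MW1}, and fixed points when both are very long \cite{MW2}. Complex bounds are deduced from real ones in \cite{GG}.

Our proof differs from that of \cite{Ga} in two main ways. First, we estimate the logarithmic derivative of an inverse branch, which telescopes along orbits. This gives $\eps\le|L|/(c\mu)\le1/6$, and likewise for $R$, and these inequalities control both the distortion and the critical point. They replace the bounds of \cite[Section 3]{Ga} and the asymptotic analysis of \cite[Section 4]{Ga}. Second, we treat the return intervals as unknowns. The same estimate then shows that a pull-back operator maps a compact convex set into itself. The homotopy arguments used in \cite{Ga,MW1,MW2}, and the full family theorem of \cite{MM}, are not needed.

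Several ideas are borrowed. The form of $\cK$ and the use of the Koebe Principle come from \cite{MW1,Ga}. Bounding $|L|$ from below by the fact that $L$ covers itself is done in \cite{Ga}. Bounding it from above by the backward orbit of $c$ is done in \cite{MW2}, whose Expansion Lemma plays the part of our Lemma~\ref{wide}. Applying the Schauder--Tychonoff theorem to Herglotz functions is Epstein's method \cite{Ep}, carried over to the type $(01,100)$ in \cite{GaiWin}. Pulling back the critical values is Thurston's algorithm, which Winckler \cite{Win2} adapted to locate Lorenz fixed points numerically. The Appendix uses the tower argument of \cite{GaMa} and the classical expansion of the hyperbolic metric \cite{dMvS}.

\section{Preliminaries}

\subsection{The Koebe Principle}

For $T=(\alpha,\beta)$ let $\lambda_T(x)=(x-\alpha)^{-1}+(\beta-x)^{-1}$ be the density of the hyperbolic metric. The following is standard \cite{dMvS}.

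\begin{lemma}\label{koebe}
Let $G$ be $C^3$ on a bounded open interval $T$, with $G'>0$ and $S_G\ge0$.
\begin{itemize}
\item[(i)] If $J\subset T$ is an interval and both components of $T\setminus J$ have length at least $\tau|J|$, then $G$ has distortion at most $(1+1/\tau)^2$ on $J$.
\item[(ii)] If $S_G>0$ and $G(T)$ is bounded, then $\lambda_{G(T)}(G(x))\,G'(x)<\lambda_T(x)$ on $T$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\eta=(G')^{-1/2}$ satisfies $\eta''=-\frac12\eta S_G$. So it is positive and concave on $T$, whence $\eta(x)/\eta(y)\le1+1/\tau$ for $x,y\in J$. For (ii), compose $G$ with a M\"obius map so that $G(T)=T$ and $G(x)=x$. Then $\eta=1$ somewhere on each side of $x$, and strict concavity gives $\eta(x)>1$.
\end{proof}

\subsection{Two compactness statements}

The factors of $f\in\cK$ and their inverses have derivatives in $[1/D,D]$. By the Arzel\`a--Ascoli theorem, $\cK$ is relatively compact in $\cL^0$.

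A function is {\it Herglotz on} an open interval $J$ if it is holomorphic on $(\mathbb C\setminus\mathbb R)\cup J$, is real on $J$, and maps the upper half-plane into itself. Let $\cE$ be the set of Herglotz functions on $(-1,2)$ that fix $0$ and $1$, with the topology of locally uniform convergence.

\begin{lemma}\label{herglotz}
The set $\cE$ is convex and compact. Each $h\in\cE$ restricts to a diffeomorphism of $[0,1]$ with $S_h\ge0$ and distortion at most $4$.
\end{lemma}

\begin{proof}
By Nevanlinna's theorem \cite[Chapter II]{Don}, a Herglotz function on $J$ has the form
$\alpha z+\beta+\int\big(\frac1{t-z}-\frac t{1+t^2}\big)\,d\sigma_0(t)$, with $\alpha\ge0$ and $\sigma_0$ a positive measure on $\mathbb R\setminus J$. Imposing $h(0)=0$, $h(1)=1$ and putting $s=1/t$, we find that $\cE$ consists of the functions
$$
h(z)=\int\frac{(1-s)z}{1-sz}\,d\sigma(s),\qquad\sigma\text{ a probability measure on }[-1,\tfrac12].
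$$
Hence $\cE$ is convex and compact. On $(-1,2)$ we have $h'>0$, and the Cauchy--Schwarz inequality gives $(h''/2)^2\le h'h'''/6$, that is, $S_h\ge0$. Now apply Lemma~\ref{koebe}(i) with $\tau=1$.
\end{proof}

\subsection{Monotone combinatorics}

The reflection $x\mapsto1-x$ exchanges the two branches and preserves $\cK$ and $\cE$. We state formulas for one side only, and use their mirror images freely.

For $f\in\cK$, the inverse branches $g_0\colon[0,a]\to[0,c]$ and $g_1\colon[b,1]\to[c,1]$ map their domains into themselves. Explicitly,
\begin{equation}\label{g1}
g_1(y)=c+\mu\,\theta(y)^{1/\rho},\qquad\theta(y)=\frac{\psi^{-1}(y)-\psi^{-1}(b)}{1-\psi^{-1}(b)} .
\end{equation}

Let $C$ be a return interval of monotone type, and let $A\colon[0,1]\to C$ be the increasing affine bijection. Since $f(R)$ lies to the left of $C$, we have $b<p$. Put
$$
G=\phi^{-1}\circ g_1^n .
$$
Then $S_G>0$ on $(b,1)$, and $G(f^{n+1}(x))=u-u((c-x)/c)^\rho$ on $L$. The map $f^{n+1}|_L$ fixes $p$, and tends to some $w\in(c,q]$ at $c$. Therefore
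\begin{equation}\label{ren}
a=g_1^n(w),\qquad\Big(\frac{|L|}{c}\Big)^\rho=1-\frac{G(p)}{G(w)} .
\end{equation}
The rescaled return map has left critical value $A^{-1}(w)$. As in \cite{MW1,Ga}, its critical point and left factor are given by
\begin{equation}\label{factor}
\tilde c=\frac{|L|}{|C|},\qquad\tilde\phi^{-1}=\frac{G\circ A-G(p)}{G(q)-G(p)} .
\end{equation}

\section{Estimates for the inverse branches}

Everything below rests on the first lemma.

\begin{lemma}\label{key}
Let $f\in\cK$. For $y\in(b,1]$ and $i\ge1$,
\begin{equation}\label{deriv}
\Big(\frac{\mu}{\rho^2}\Big)^i\le(g_1^i)'(y)\le\frac1{24}\Big(\frac{\mu}{24(1-b)}\Big)^{i-1}\,\frac{g_1^i(y)-c}{y-b}.
\end{equation}
Moreover, $f(x)>x$ on $(0,c)$ and $f(x)<x$ on $(c,1)$.
\end{lemma}

\begin{proof}
The lower bound holds because $f_1'\le D\rho/\mu\le\rho^2/\mu$. The function $\theta$ in \eqref{g1} vanishes at $b$ and has distortion at most $D$, so $\theta(y)\ge(y-b)\theta'(y)/D$. Hence
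$$
\frac{g_1'(y)}{g_1(y)-c}=\frac{\theta'(y)}{\rho\,\theta(y)}\le\frac1{24(y-b)} .
$$
Multiply these inequalities along the orbit $y_j=g_1^j(y)$, and use that $(y_j-c)/(y_j-b)\le\mu/(1-b)$ for $0<j<i$. This gives the upper bound.

In particular $g_1'<1$ at every fixed point of $g_1$, so $1$ is the only one. As $g_1(c)>c$, we get $g_1(x)>x$ on $[c,1)$. This and its mirror image are the last claim.
\end{proof}

Take $i=n-1\ge1$ in \eqref{deriv}, divide by $g_1^i(y)-c$, and integrate over $[c,1]$. Since $g_1^n\ge g_1^{n-1}(c)$ on $[b,1]$, we obtain
\begin{equation}\label{integrated}
\ln\frac{\mu}{g_1^n(y)-c}\le\frac1{24}\Big(\frac{\mu}{24(1-b)}\Big)^{n-2}\ln\frac1{c-b},\qquad y\in[b,1].
\end{equation}
We use this twice. Note that $N\le n+1\le M$ means $\rho+1\le n\le2\rho-3$. Call $f$ {\it wide} if $b\le c/2$ and $a\ge c+\mu/2$.

\begin{lemma}\label{wide}
If $f\in\cK$ has a return interval of type in $\cM_{N,M}$, then $f$ is wide.
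\end{lemma}

\begin{proof}
Let $t$ be the larger of $\ln\frac{\mu}{a-c}$ and $\ln\frac{c}{c-b}$; by symmetry, say the former. Since $a=g_1^n(w)$ and $\mu\le1-b$, inequality \eqref{integrated} gives
$$
t\le24^{-\rho}\ln\frac1{c-b}\le24^{-\rho}\Big(\ln\frac1\eps+t\Big)=24^{-\rho}(4\rho\ln\rho+t).
$$
Hence $t<\ln2$.
\end{proof}

The next lemma does not assume that $f$ is renormalizable. This is what allows us to use it for the periodic points as well.

\begin{lemma}\label{pull}
Let $f\in\cK$ be wide, let $N\le n+1\le M$, and put $G=\phi^{-1}\circ g_1^n$.
\begin{itemize}
\item[(i)] On $[b,1]$ we have $D\,(1-g_1^n)\le(\mu/6)^\rho$.
\item[(ii)] Let $p=c-c\mu x\in(b,c)$ and $w\in[c,1]$, and define $x^*>0$ by $(\mu x^*)^\rho=1-G(p)/G(w)$. Then $\eps^{\rho-1}x\le(x^*)^\rho\le6^{-\rho}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $1-b\ge1/2$ and $c-b\ge\eps/2$. Also $1-z\le\mu\ln\frac{\mu}{z-c}$ for $z\in(c,1]$. So \eqref{integrated} gives
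$$
1-g_1^n\le\Big(\frac{\mu}{12}\Big)^{n-1}\ln\frac2\eps\le\Big(\frac{\mu}{12}\Big)^{\rho}\ln\frac2\eps ,
$$
and $D\ln(2/\eps)\le\rho^3\le2^\rho$.

(ii) Since $0<G(p)<G(w)\le1$,
$$
G(w)-G(p)\le(\mu x^*)^\rho\le1-G(p).
$$
The right side is at most $D(1-g_1^n(p))\le(\mu/6)^\rho$. By \eqref{deriv}, the left side is at least $D^{-1}(\mu/\rho^2)^n\,c\mu x$. Thus
$$
(x^*)^\rho\ge2c\mu\cdot\mu^{n-\rho}\cdot\frac1{2D\rho^{2n}}\cdot x\ge\eps\cdot\eps^{\rho-3}\cdot\eps\cdot x .\qedhere
$$
\end{proof}

\section{{\it A priori} bounds}

The following proposition completes the proof of the Main Proposition.

\begin{prop}\label{apriori}
Let $f\in\cK$ have a return interval $C$ of type in $\cM_{N,M}$. Then
$$
\eps\,c\mu\le|L|,\,|R|\le c\mu/6,
$$
and the rescaled first return map to $C$ belongs to $\cK$.
\end{prop}

\begin{proof}
By Lemma~\ref{wide}, $f$ is wide. Write $|L|=c\mu x$ and $|R|=c\mu y$. By \eqref{ren}, Lemma~\ref{pull}(ii) applies with $x^*=x$. So $\eps\le x\le1/6$, and likewise $\eps\le y\le1/6$. Hence $\tilde c=x/(x+y)\in[\eps,1-\eps]$.

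Next, $|C|\le c\mu/3$, and therefore
\begin{equation}\label{space}
A\big((-1,2)\big)\subset\big(c-c\mu/2,\;c+c\mu/2\big)\subset(b,a).
\end{equation}
Thus $G\circ A$ has positive Schwarzian derivative on $(-1,2)$. By \eqref{factor} and Lemma~\ref{koebe}(i), $\tilde\phi$ has negative Schwarzian derivative and distortion at most $4\le D$. The same holds for $\tilde\psi$.
\end{proof}

We did not assume that $C$ is maximal. In fact it always is.

\begin{cor}\label{maximal}
The interval $C$ in Proposition~\ref{apriori} is a maximal return interval.
\end{cor}

\begin{proof}
Let $C'=[p',q']\supset C$ be a return interval. Then $f((c,q'])$ avoids $c$, so $q'<g_1(c)$. If $x<c$ is close to $c$, then $f^{n+1}(x)>c$, and so $f^i(x)>g_1(c)>q'$ for $1\le i\le n$. With the mirror statement, this shows that $C'$ has the same type as $C$. By Proposition~\ref{apriori} and Lemma~\ref{key}, the return map to $C'$ has no interior fixed point. It fixes $p$ and $q$, so $C'=C$.
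\end{proof}

\section{Periodic points of renormalization}

Fix $\bar\omega\in\cM_{N,M}^k$. The index $j$ runs over $\mathbb Z/k\mathbb Z$, and $n_j+1$, $m_j+1$ are the lengths of the words of $\omega_j$. We read \eqref{ren} and \eqref{factor} as a fixed point equation on the compact convex set
$$
\cX=\big(\cE\times[0,\tfrac12]\times[\eps,\tfrac16]\big)^{2k}.
$$
Write a point of $\cX$ as $(\phi_j^{-1},s_j,x_j;\ \psi_j^{-1},t_j,y_j)_j$, and put
$$
c_j=\frac{x_{j-1}}{x_{j-1}+y_{j-1}},\qquad a_j=1-s_j\mu_j,\qquad b_j=t_jc_j .
$$
Let $F_j$ be the Lorenz map with critical point $c_j$, critical values $a_j,b_j$ and factors $\phi_j,\psi_j$. It is wide, and it lies in $\cK$ by Lemma~\ref{herglotz}. Its candidate return interval is
$$
C_j=[p_j,q_j]=[\,c_j-c_j\mu_jx_j,\ c_j+c_j\mu_jy_j\,].
$$
The increasing affine bijection $A_j\colon[0,1]\to C_j$ sends $c_{j+1}$ to $c_j$, and it satisfies \eqref{space} because $x_j,y_j\le1/6$.

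Let $g_{1,j}$ be the right inverse branch of $F_j$. Put $G_j=\phi_j^{-1}\circ g_{1,j}^{n_j}$ and $w_j=A_j(a_{j+1})\in(c_j,q_j]$. The {\it pull-back operator} $\cT$ assigns new coordinates, marked by a star, by
\begin{equation}\label{T}
\begin{gathered}
\mu_js_j^*=1-g_{1,j}^{n_j}(w_j),\qquad(\mu_jx_j^*)^\rho=1-\frac{G_j(p_j)}{G_j(w_j)},\\
(\phi_{j+1}^{-1})^*=\frac{G_j\circ A_j-G_j(p_j)}{G_j(q_j)-G_j(p_j)},
\end{gathered}
\end{equation}
and by the mirror formulas for $t_j^*$, $y_j^*$ and $(\psi_{j+1}^{-1})^*$.

\begin{lemma}\label{selfmap}
The operator $\cT$ maps $\cX$ continuously into itself.
\end{lemma}

\begin{proof}
Lemma~\ref{pull} gives $s_j^*\in[0,1/2]$ and $x_j^*\in[\eps,1/6]$. The principal branch of $z^{1/\rho}$ is Herglotz on $(0,\infty)$. So, by \eqref{g1}, $g_{1,j}$ is Herglotz on $(b_j,1)$, and it maps this interval into itself. By \eqref{space}, $G_j\circ A_j$ is then Herglotz on $(-1,2)$, whence $(\phi_{j+1}^{-1})^*\in\cE$. Continuity follows from \eqref{g1} and \eqref{T}, since composition is continuous for locally uniform convergence.
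\end{proof}

\begin{proof}[Proof of Theorem A]
A continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point (the Schauder--Tychonoff theorem \cite{GD}). Take a fixed point of $\cT$. We show that $\cR[F_j]=F_{j+1}$, with type $\omega_j$. We drop the index $j$ and write $f=F_j$.

The first equation of \eqref{T} says that $a=g_1^n(w)$, that is, $u=G(w)$. The second then says that $u-u(|L|/c)^\rho=G(p)$, that is, $f(p)=g_1^n(p)$. Hence $f(L)=g_1^n([p,w))\subset g_1^n(C)$.

By the mirror statement and Lemma~\ref{pull}(i), $f(q)=g_0^m(q)\le c/6<p$. So $g_1(p)>q$, and all the intervals $g_1^i(C)$ with $i\ge1$ lie to the right of $C$. It follows that the first return map to $C$ is $f_1^n\circ f_0$ on $L$, and that it maps $L$ onto $[p,w)$. The situation on $R$ is symmetric.

After rescaling, the return map has critical point $c_{j+1}$ and critical values $a_{j+1},b_{j+1}$. By \eqref{factor} and the third equation of \eqref{T}, its factors are $\phi_{j+1},\psi_{j+1}$. So it is the nontrivial map $F_{j+1}$, and $C$ is a return interval of type $\omega_j$. It is maximal by Corollary~\ref{maximal}.
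\end{proof}

\begin{remark}
The proof is unchanged if $j$ runs over $\mathbb Z$ and $\cX$ has the product topology. So every sequence of types in Theorem B is realized by some map in $\cK$.
\end{remark}

\section{Appendix: proof of Theorem B}

We set $f(c)=a$. This choice is immaterial, since the invariant measure will give no mass to $c$.

By the Main Proposition, $F_k=\cR^k[f]\in\cK$ for all $k$. Let $A_k$ be the affine map onto the return interval of $F_k$, and put $I_k=A_0\circ\dots\circ A_{k-1}([0,1])$. Let $L_k\ni c$ and $R_k$ be the two halves of $I_k$. Their return times to $I_k$ satisfy $r_0^\pm=1$ and
$$
r^-_{k+1}=r_k^-+n_kr_k^+,\qquad r_{k+1}^+=r_k^++m_kr_k^- .
$$
Hence $r_k^\pm\ge2^k$ and $1/M\le r_k^+/r_k^-\le M$.

\subsection*{Cylinders}
Let $\cH_k$ consist of the maps $A_k$, $g_1^i\circ A_k$ $(1\le i\le n_k)$ and $g_0^i\circ A_k$ $(1\le i\le m_k)$, where $g_0,g_1$ are the inverse branches of $F_k$. Their images are disjoint, because $g_1(p)>q$ and $g_0(q)<p$. On the return interval $C$ of $F_k$ we have $y-b\ge c/3$, and $\eps^2\le|C|\le c\mu/3\le1/12$. So \eqref{deriv} gives $(g_1^i\circ A_k)'\le24^{-i}$. With $\kappa=\eps^2(\eps/\rho^2)^M$, it follows that $\kappa\le h'\le1/12$ for all $h\in\cH_k$, and that
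$$
\sum_{h\in\cH_k}(\sup h')^{1/2}\le12^{-1/2}+2\sum_{i\ge1}24^{-i/2}<0.81 .
$$

A {\it cylinder of level $k$} is an interval $Z=h_0\circ\dots\circ h_{k-1}([0,1])$ with $h_j\in\cH_j$. The cylinders of level $k$ are disjoint, and
\begin{equation}\label{cyl}
\kappa^k\le|Z|\le12^{-k},\qquad\sum_Z|Z|^{1/2}\le0.81^k .
\end{equation}
Each is mapped into $I_k$ by an iterate of $f$, since the inverse branches of $F_j$ are rescaled compositions of those of $f$.

An orbit that starts in $I_k$ stays in the union of the cylinders of level $k$. This follows by induction on $k$. The points of the orbit in $I_1$ form a rescaled orbit of $F_1$. Every other point is the image of the next such point under some $g_1^i$ with $i\le n_0$, or some $g_0^i$ with $i\le m_0$.

\subsection*{The set $\Lambda$}
The {\it floors of level $k\ge1$} are the closures of $f^i(L_k)$, $0\le i<r_k^-$, and of $f^i(R_k)$, $0\le i<r_k^+$. Each floor is connected, so it lies in one cylinder. The union of the floors is closed and forward invariant, and contains $a$ and $b$. Hence it contains $\Lambda$, and \eqref{cyl} gives $\dim_H\Lambda\le1/2$.

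Call a point {\it captured} if its orbit meets every $I_k$. All points of $\Lambda$ are captured. In particular $c\in\Lambda$, and so every floor has an endpoint in $\Lambda$. An orbit that meets $I_{k+1}$ stays in the floors of level $k$ from then on, and visits each of them infinitely often. Since floors have length at most $12^{-k}$, every captured orbit has limit set $\Lambda$.

The orbit of $a$ accumulates at $c$ but never hits it, because $r_k^-\to\infty$. So it consists of distinct points of $\Lambda$, which accumulate at every point of $\Lambda$. Thus $\Lambda$ is perfect. Having dimension less than one, it is a Cantor set.

\subsection*{Unique ergodicity}
Fix a continuous function $\chi$ on $[0,1]$. A {\it block of level $k$} is a piece of orbit that starts in $I_k$ and stops just before the next visit to $I_k$. Let $W_k$ be the smallest closed interval containing the averages of $\chi$ over all such blocks.

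A block of level $k+1$ is a concatenation of at most $M$ blocks of level $k$, so $W_{k+1}\subset W_k$. One of these starts in $L_k$ and makes up at least $M^{-2}$ of the total length. Any two blocks that start in $L_k$ run through the same floors, so their averages differ by $o(1)$ as $k\to\infty$. Therefore
$$
|W_{k+1}|\le(1-M^{-2})\,|W_k|+o(1),
$$
and the intervals $W_k$ shrink to a point.

A captured orbit is eventually a concatenation of blocks of level $k$, so the Birkhoff averages of $\chi$ along it converge to this point. Hence all captured orbits are equidistributed with respect to one probability measure $\nu$ on $\Lambda$. They visit $I_{k-1}$, which is a neighbourhood of $I_k$, with frequency at most $2^{1-k}$. So $\nu(I_k)\le2^{1-k}$ and $\nu(\{c\})=0$. Thus $f$ is continuous $\nu$-almost everywhere, and $\nu$ is invariant. By dominated convergence of the Birkhoff averages, every invariant probability measure on $\Lambda$ equals $\nu$. This proves 2).

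By invariance, $\nu(Z)\le2^{1-k}$ for each cylinder of level $k$. An interval of length at most $\kappa^k$ meets at most two of them. So $\nu(B)\le\mathrm{const}\cdot|B|^d$ for all intervals $B$, where $d=\ln2/\ln(1/\kappa)$. Summing over any cover of $\Lambda$ gives $\dim_H\Lambda\ge d>0$. This completes the proof of 1).

\subsection*{The basin}
It remains to show that almost every point is captured. By Lemma~\ref{key}, $[b,a]$ is forward invariant and every orbit in $(0,1)$ enters it. Preimages of null sets are null. So it is enough to show, for each $k\ge1$, that
$$
E=\{x\in[b,a]:\ f^i(x)\notin\operatorname{int}I_k\text{ for all }i\ge0\}
$$
is a null set. This set is compact, forward invariant, and at some distance $\delta>0$ from $\Lambda$.

For $x\in E$, let $J(x)$ be the component of $[b,a]\setminus\Lambda$ containing $x$, and put $\lambda(x)=\lambda_{J(x)}(x)$. Since $f(\Lambda)\subset\Lambda$, the inverse branch taking $f(x)$ to $x$ maps $J(f(x))$ into $J(x)$. Lemma~\ref{koebe}(ii) gives
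$$
\lambda(f(x))\,f'(x)>\lambda(x),\qquad x\in E.
$$
Both sides are positive and continuous on the compact set $E$, so $(f^i)'(x)\to\infty$.

Remove a piece of length $\delta/2$ from each end of $J(f^i(x))$. What remains contains $f^i(x)$, and also an interval of length $\delta/2$ disjoint from $E$. Pull it back along the orbit of $x$. By Lemma~\ref{koebe}(i), the distortion is bounded independently of $i$. We obtain arbitrarily short intervals around $x$, a fixed proportion of which lies outside $E$. So $E$ has no Lebesgue density point, and is null. This proves 3). \qed

\end{document}
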